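\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\left[#1\right]_J}

\title{Minimax detection time for broadband quantum sensing of signals with finite coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the time that a sensor controlled by a quantum computer needs to detect a field of strength $B$ and linewidth $\Gamma$, whose frequency lies anywhere in a band of width $\Delta$. We first prove a lower bound that holds for all protocols and depends on the shape of the spectral line. We then construct one protocol, independent of this shape, that attains the bound. For a Lorentzian line, of Gaussian or phase-diffusion type, the optimal time is of order $\Delta^{1/2}B^{-3/2}+\Delta^{2/3}\Gamma^{1/3}B^{-2}$. A polynomial speedup over scanning therefore survives, but the Grover exponent $1/2$ becomes $2/3$. For the line of wavelike dark matter, the optimal time is of order $\sqrt{\Delta(B+\Gamma)}/B^2$. Finally, the case $\Gamma=0$ shows that the Grover--Heisenberg limit is attained on a continuous band without any logarithmic factor.
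\end{abstract}

\section{Introduction}

The search for a weak oscillating field of unknown frequency is one of the basic tasks of quantum sensing~\cite{degen}. Scanning a band of width $\Delta$ for a field of strength $B$ takes a time of order $\Delta/B^2$. Polloreno et al.~\cite{polloreno22} studied the trade-off between bandwidth and sensitivity for general controls. Allen, Machado, Chuang, Huang and Choi~\cite{allen} then showed that Grover's algorithm~\cite{grover} accelerates the scan. For a pure tone they proved the lower bound $\Delta^{1/2}B^{-3/2}$, called the \emph{Grover--Heisenberg limit}, and attained it up to a polylogarithmic factor. Polloreno and Smith~\cite{ps} reduced this factor to $\sqrt{\log(\Delta/B)}$. The variant with finitely many candidate frequencies is treated in~\cite{chen,liu}, and a first experiment is reported in~\cite{ouellet}.

Physical signals, however, have a finite coherence time $1/\Gamma$, and a weak one must be observed for much longer than that. Koor and Rebentrost~\cite[Section~1.2]{koor} ask what happens to such sensing protocols when the signal evolves stochastically. The existing evidence points both ways. On the one hand, an oracle with independent faults of constant rate gives no Grover speedup~\cite{regev,temme,rosmanis}. On the other hand, Bao, Cheng, Jiang and Wang~\cite{bao} and Bogorad and Harnik~\cite{bogorad} have designed Grover searches for wavelike dark matter that run over many coherence times, and support them by adiabatic estimates and simulations. To our knowledge, no lower bound for this problem accounts for the line shape, and the optimal time was not known for any $\Gamma>0$. We determine it here, for a noiseless sensor with arbitrary control, which is the model of~\cite{allen}.

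The answer is that the optimal time has order
\begin{equation}\label{eq:rate}
\tau_*=\frac{\sqrt{\Delta\,\delta_*}}{B^2},
\end{equation}
where $\delta_*\geq B+\Gamma$ is, roughly, the distance from the centre of the line at which its spectral density falls to $1/\tau_*$. In particular the coherence time alone does not determine the speedup: the far tails of the line matter. Tails of order $|\nu|^{-\beta}$ give a time proportional to $\Delta^{\beta/(2\beta-1)}$ for large $\Delta$. This exponent takes every value between the Grover exponent $1/2$ and the scanning exponent $1$, and equals $2/3$ for a Lorentzian line. The one-sided line of dark matter keeps the exponent $1/2$. Table~\ref{table} lists these rates.

The lower bound starts as the hybrid argument~\cite{bbbv} does, and integrates over the unknown frequency by Plancherel's theorem, as in~\cite{polloreno22,ps}. This alone yields only the Grover--Heisenberg limit. To go further, one has to use the principle behind~\cite{regev,temme,rosmanis}: the part of the state that has become correlated with the noise is lost to the search. Those works treat independent faults, whereas here the randomness is the signal itself and is correlated in time. We write the progress of the search as the correlation of the final state with a stochastic integral against the backward innovations of the signal. The It\^o isometry then bounds it without any expansion in $B$.

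Our second contribution is a protocol that attains~\eqref{eq:rate}. Like those of~\cite{allen,bao,bogorad}, it uses the off-resonant, second-order response to the field, which does not depend on the phase of the field. It runs in continuous time, as in~\cite{farhi}, and it avoids digitizing the response, as in~\cite{ps}. Its new feature is that the signal acts on the frequency register through commuting operators. That part of the dynamics can be integrated exactly, so neither an adiabatic nor a rotating-wave approximation is needed. This is why no logarithm is lost.

Sections~\ref{sec:not} and~\ref{sec:def} fix the notations and the model. Section~\ref{sec:lower} states the lower bounds. Section~\ref{sec:upper} describes the protocol and states its optimality. The lower bounds are proved in Section~\ref{sec:proof_lower}, the upper bounds in Appendix~\ref{app:upper}, and the examples are checked in Appendix~\ref{app:ex}.

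\section{General notations}\label{sec:not}

We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum. The notation $x\lesssim y$ means $x\leq Ky$, where $K$ depends at most on the constants $L,q$ of Assumption~\ref{ass}. We write $x\asymp y$ if $x\lesssim y\lesssim x$. Constants in $O(\cdot)$ are numerical. Scalar products are linear in their second argument. The Fourier transform is $\widehat f(\lambda)=\int f(t)e^{-i\lambda t}dt$, also for vector-valued $f$.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] \emph{Gaussian integration by parts.} If $(X_0,X)$ is a centred Gaussian vector and $f$ is smooth with bounded gradient, then $\E[X_0f(X)]=\sum_j\operatorname{Cov}(X_0,X_j)\,\E[\partial_jf(X)]$.

\item[(F2)] \emph{Poincar\'e inequality}~\cite[Section~5.5]{bogachev}. Let $\xi$ be a centred Gaussian element of $L^2[0,T]$ with covariance kernel $C$. If $F$ is a real $C^1$ functional with bounded gradient $F'$, then
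\[
\operatorname{Var}F(\xi)\leq\E\iint C(s,t)\,F'(\xi)(s)\,F'(\xi)(t)\,ds\,dt.
\]

\item[(F3)] \emph{Carbery--Wright inequality}~\cite{cw}. If $Q\neq0$ is a polynomial of degree at most two in a Gaussian vector, or an $L^2$ limit of such polynomials, then $\PP(|Q|\leq\alpha\,\E[Q^2]^{1/2})=O(\sqrt\alpha)$.

\item[(F4)] \emph{Spectral factorization}~\cite[Chapter~2]{dym}. Let $s$ be an even function, bounded above and away from zero. There is a real, bounded, invertible Fourier multiplier $\mathcal K$ on $L^2(\R)$, whose symbol has modulus $\sqrt s$, such that $\mathcal K$ and $\mathcal K^{-1}$ preserve $L^2[t,\infty)$ for every $t$.

\item[(F5)] \emph{Duality and It\^o isometry}~\cite[Section~1.3]{nualart}, in reversed time. Let $V$ be a white noise on $\R$ and $\mathcal F_t=\sigma(V(g):g\in L^2[t,\infty))$. Let $F=f(V(g_1),\dots,V(g_n))$, with $f$ smooth, bounded, $\mathbb C^d$-valued and of bounded gradient. Put $\nabla^V_tF=\sum_j(\partial_jf)\,g_j(t)$. If $v$ is a measurable process and $v(t)$ is $\mathcal F_t$-measurable for each $t$, then
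\[
\Big|\E\int\langle v(t),\nabla^V_tF\rangle dt\Big|^2\leq\E\|F\|^2\;\E\int\|v(t)\|^2dt.
\]
\end{enumerate}

\section{Notations and definitions specific to quantum sensing}\label{sec:def}

\subsection{Protocols}

A real field $\xi$ couples to a sensor qubit through the Hamiltonian $\xi(t)\sigma_z$. The experimenter has any number of ancillas and may apply arbitrary instantaneous gates. In the interaction picture of the controls, this leads to the following definition.

\begin{definition}\label{def:prot}
A protocol of duration $T$ consists of a separable Hilbert space, a unit vector $\psi$, a strongly measurable family $(Z(t))_{0\leq t\leq T}$ of self-adjoint operators of norm at most one, and an operator $0\leq M\leq1$. For a real $\xi\in L^2[0,T]$, let
\[
i\dot\phi_t=\xi(t)Z(t)\phi_t,\qquad\phi_0=\psi.
\]
The protocol raises an alarm with probability $p(\xi)=\langle\phi_T,M\phi_T\rangle$.
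\end{definition}

Intermediate measurements, feedback, repetitions and classical randomness are covered by purification. Using $n$ sensors amounts to multiplying $\xi$ by $n$.

\begin{remark}
Conversely, every protocol is a limit of finite circuits with one sensor qubit. Compress $Z(t)$ to increasing finite-dimensional subspaces containing $\psi$, and average it over short time intervals. By Duhamel's formula, $\phi_T$ converges for each $\xi$. Next, for a self-adjoint matrix $Z$ of norm at most one, the matrices $\sigma_z\otimes Z\pm\sigma_x\otimes\sqrt{1-Z^2}$ are self-adjoint, unitary and traceless. Both are thus unitarily conjugate to $\sigma_z\otimes1$, and alternating rapidly between them produces $\sigma_z\otimes Z$. As in~\cite{allen}, we count sensing time and not gates.
\end{remark}

\subsection{Signals of finite coherence}

Fix a band $[\omega_0,\omega_0+\Delta]$ with $\omega_0\geq\Delta$. A signal with carrier $\omega$ is
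\[
\xi(t)=\sqrt2\,\Re\big(A(t)e^{i\omega t}\big),
\]
where the envelope $A$ is random and $\E|A(t)|^2=B^2$. We call $B$ the strength of the signal.

\begin{definition}
For a given law of $A$, the detection time $T^*$ is the infimum of the durations of the protocols such that $p(0)\leq1/3$ and
\[
\E[p(r\xi)]\geq2/3\qquad\text{for all }\omega\in[\omega_0,\omega_0+\Delta]\text{ and all }r\geq1.
\]
\end{definition}

Thus $B$ is only a lower bound on the true strength. We consider two models for the envelope.

\paragraph{Gaussian signals.} Here $A$ is a centred, stationary, circular complex Gaussian process. Its covariance $\gamma(t)=\E[A(t)\overline{A(0)}]$ is continuous and integrable. The line shape $S$ and the response $G$ are
\[
S=\widehat\gamma,\qquad G(\nu)=\int_0^\infty\gamma(t)e^{-i\nu t}dt,
\]
so that $S=2\Re G$ and $\int S=2\pi B^2$. The process $\xi$ is stationary, with covariance and spectral density
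\begin{equation}\label{eq:Sxi}
C(t)=\Re\big(\gamma(t)e^{i\omega t}\big),\qquad S_\xi(\lambda)=\widehat C(\lambda)=\tfrac12S(\lambda-\omega)+\tfrac12S(-\lambda-\omega).
\end{equation}
We measure the quieter of the two tails of the line by
\[
\sigma(\delta)=\sup_{\nu\geq\delta}S(\nu)\ \wedge\ \sup_{\nu\leq-\delta}S(\nu).
\]
Theorems~\ref{thm:lower} and~\ref{thm:run} need no further assumption on $\gamma$. They match under the next one, which describes a single line of width $\Gamma>0$ with regular tails.

\begin{assumption}\label{ass}
There are $L\geq1$ and $q\in(1,2]$ such that:
\begin{enumerate}
\item[(a)] $\gamma$ is absolutely continuous and $\Gamma\int_0^\infty|\gamma|+\int_0^\infty|\gamma'|\leq LB^2$;
\item[(b)] $S(\nu)\leq LB^2\Gamma^{q-1}(\Gamma+|\nu|)^{-q}$ for all $\nu$;
\item[(c)] $\delta^q\sigma(\delta)\leq L(\Gamma+|\nu|)^qS(\nu)$ whenever $\delta\geq\Gamma\vee|\nu|$;
\item[(d)] $q=2$ or $B\leq\Gamma$.
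\end{enumerate}
\end{assumption}

Under this assumption $\sigma$ is continuous and $\sqrt\delta\,\sigma(\delta)\to0$. We define $\tau_*$ by~\eqref{eq:rate}, with
\begin{equation}\label{eq:dstar}
\delta_*=\min\big\{\delta\geq B+\Gamma:\ \sigma(\delta)\sqrt{\Delta\delta}\leq B^2\big\}.
\end{equation}

\paragraph{Phase diffusion.} Here $A(t)=Be^{i\varphi_t}$ and $\varphi_t=\varphi_0+\sqrt{2\Gamma}\,w_t$, where $w$ is a standard Brownian motion and $\Gamma\geq0$. The initial phase is unknown, and a protocol must succeed for every $\varphi_0$. For $\Gamma>0$ the line is Lorentzian. For $\Gamma=0$ the signal is the pure tone of~\cite{allen}. We define $\tau_*$ by~\eqref{eq:rate}, with
\begin{equation}\label{eq:dstar_pd}
\delta_*=B+\Gamma^{2/3}\Delta^{1/3}.
\end{equation}

\section{Minimax lower bounds}\label{sec:lower}

The results of this section are proved in Section~\ref{sec:proof_lower}. They only use the alternatives with $r=1$, so they apply to protocols that know the strength and the line shape exactly. The first one bounds the width of the band that can be searched in a given time.

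\begin{theorem}\label{thm:lower}
Consider any Gaussian signal. Suppose that a protocol of duration $T$ satisfies $p(0)\leq1/3$ and $\E[p(\xi)]\geq2/3$ for all $\omega$ in the band. Then, for a numerical constant $K$,
\begin{equation}\label{eq:lower}
\Delta\leq KB^3T^2\qquad\text{and}\qquad\Delta\leq KT\int_\R\ \sup_{|\nu-\alpha|\leq B}\frac{|G(\nu)|^2}{S(\nu)+1/T}\,d\alpha.
\end{equation}
\end{theorem}

The first inequality is the Grover--Heisenberg limit. The second is new, and its terms can be read as follows.
\begin{enumerate}
\item \emph{The numerator.} A probe at detuning $\nu$ responds at rate $|G(\nu)|$. Far from the line this is about $B^2/|\nu|$, even where $S$ vanishes.
\item \emph{The denominator.} The response accumulates coherently only until the signal itself dephases the probe, which happens at rate $S(\nu)$, or until the experiment ends.
\item \emph{The supremum.} A field of strength $B$ can shift the frequencies of the probe by about $B$.
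\end{enumerate}

\begin{corollary}\label{cor:lower}
For a Gaussian signal satisfying Assumption~\ref{ass}, $T^*\gtrsim\tau_*$.
\end{corollary}

The loss of the Grover exponent is not an effect of amplitude fluctuations. It also occurs when $|A|$ is constant.

\begin{theorem}\label{thm:lower_pd}
In the phase-diffusion model, $T^*\gtrsim\Delta^{1/2}B^{-3/2}+\Delta^{2/3}\Gamma^{1/3}B^{-2}\asymp\tau_*$, with numerical constants.
\end{theorem}

\section{Minimax protocol}\label{sec:upper}

\subsection{The rotor probe: introduction}

Let $\Lambda=[\omega_0-\Delta/2,\omega_0+3\Delta/2]$, and equip $\Omega=\Lambda\times[0,2\pi)$ with the uniform probability. A point $(\lambda,\theta)\in\Omega$ gives the frequency and the phase of a reference oscillation. Define on $\Omega$ the functions
\[
\cc_t=\cos(\lambda t+\theta),\qquad\sn_t=\sin(\lambda t+\theta).
\]

\begin{definition}\label{def:rotor}
The rotor probe of duration $T$ acts on $\mathbb C\oplus\mathbb C\oplus L^2(\Omega)$, with
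\[
\psi=\tfrac1{\sqrt2}(1,1,0),\qquad Z(t)(a_0,a,u)=\tfrac12\big(0,\ \langle\sn_t,u\rangle,\ \cc_tu+a\,\sn_t\big).
\]
It stops at a uniformly random time in $[0,T]$, measures the projection on $\psi$, and raises an alarm if the outcome is $0$.
\end{definition}

Note that $\|Z(t)\|\leq1$ and $p(0)=0$. The probe depends only on the band and on $T$.

Here is the heuristic behind it. The signal multiplies $u$ by $e^{-i\Phi_t}$, where
\begin{equation}\label{eq:Phi}
\Phi_t=\frac12\int_0^t\xi(s)\,\cc_s\,ds.
\end{equation}
It also transfers amplitude from $a$ to $u$ through the other quadrature $\sn_t$. At detuning $\delta$, the two integrated quadratures go round a loop of radius about $B/\delta$ at angular speed $\delta$. The net transfer is proportional to the area swept, so it grows at rate $B^2/\delta$ whatever the phase of the field. A fraction $\delta/\Delta$ of $\Omega$ has such a detuning. Since $\|u\|\leq1$, the amplitude $a$ must leave its initial value within a time $\sqrt{\Delta\delta}/B^2$. The argument requires $\Phi_t$ to remain small, and this is where the tails of the line enter.

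\subsection{The rotor probe: probability of detection}

The next two theorems make this heuristic rigorous. All the results of this section are proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:run}
There are numerical constants $\eta,p_0\in(0,1/10)$ with the following property. Let $\xi$ be a Gaussian signal with carrier $\omega$ in the band, and let $0<\delta\leq\Delta/10$. Assume that
\begin{align}
&B\leq\eta\delta\quad\text{and}\quad\frac1{2\pi}\int_{|\nu|>\delta}S(\nu)d\nu\leq\eta B^2,\label{c1}\\
&TS_\xi\leq\eta\quad\text{on one of the two intervals }\omega\pm(\delta,4\delta),\label{c2}\\
&\sqrt{\Delta\delta}\leq\eta B^2T.\label{c3}
\end{align}
Then the rotor probe satisfies $\PP(p(\xi)\geq p_0)\geq9/10$.
\end{theorem}

A bound on $\E[p(\xi)]$ would not suffice for our purpose, because successive runs see correlated Gaussian signals. For phase diffusion the Markov property removes this difficulty.

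\begin{theorem}\label{thm:run_pd}
The constants $\eta,p_0$ can be chosen so that the following also holds. In the phase-diffusion model, let $\omega$ be in the band and $0<\delta\leq\Delta/10$. Assume~\eqref{c3} and
\begin{equation}\label{c4}
B+\Gamma\leq\eta\delta,\qquad B^2\Gamma T\leq\eta^2\delta^2.
\end{equation}
Then the rotor probe satisfies $\E[p(\xi)]\geq p_0$ for every $\varphi_0$.
\end{theorem}

\subsection{Optimal detection times}

Signals far above the threshold are caught by a conventional measurement, which we call the \emph{lock-in test}. It uses $\lfloor T\Delta/2\rfloor$ consecutive slots of length $2/\Delta$. In each slot a qubit starts in $|+\rangle$, evolves with $Z(t)=\cos(\omega_0t+\theta)\sigma_z$ for a fresh uniform $\theta$, and is measured. Any outcome $|-\rangle$ raises an alarm.

Let $\mathcal P(T,N)$ be the protocol that runs the rotor probe and the lock-in test $N$ times each, resetting the clock before each run. It raises an alarm if some run does. Its duration is $2NT$, and it never raises a false alarm.

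\begin{corollary}\label{cor:main}
Consider a Gaussian signal satisfying Assumption~\ref{ass}, or the phase-diffusion model. There are constants $K_0,K_1,N$, depending only on $(L,q)$ in the first case and numerical in the second, with the following property. If $\Delta\geq B\vee K_0\Gamma$ and $T\geq K_1\tau_*$, then $\mathcal P(T,N)$ detects every alternative with probability at least $2/3$. Consequently
\[
T^*\asymp\frac{\sqrt{\Delta\,\delta_*}}{B^2}.
\]
\end{corollary}

\begin{table}[ht]
\centering
\caption{Order of $T^*$ for $\Delta\geq B\vee K_0\Gamma$. The first four signals are Gaussian processes. Constants may depend on $\beta$ and on the halo parameter $|v|$ (see Appendix~\ref{app:ex}). For $1<\beta<2$ we assume $B\leq\Gamma$.}\label{table}
\medskip
\begin{tabular}{ll}
\toprule
Signal & Order of $T^*$\\
\midrule
Dark matter halo line & $\Delta^{1/2}B^{-3/2}+(\Delta\Gamma)^{1/2}B^{-2}$\\
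Doppler line, $S\propto e^{-\nu^2/2\Gamma^2}$ & $\Delta^{1/2}B^{-3/2}+(\Delta\Gamma)^{1/2}\log^{1/4}(\Delta/\Gamma)\,B^{-2}$\\
$S\propto(\Gamma^2+\nu^2)^{-\beta/2}$, $\beta>1$ & $\Delta^{1/2}B^{-3/2}+(\Delta/\Gamma)^{\beta/(2\beta-1)}\,\Gamma B^{-2}$\\
Lorentzian line ($\beta=2$) & $\Delta^{1/2}B^{-3/2}+\Delta^{2/3}\Gamma^{1/3}B^{-2}$\\
\midrule
Phase diffusion & $\Delta^{1/2}B^{-3/2}+\Delta^{2/3}\Gamma^{1/3}B^{-2}$\\
Pure tone & $\Delta^{1/2}B^{-3/2}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
For a pure tone, \cite{allen} allows any band with $\omega_0\geq B$. If $\Delta<B$, enlarge the band to width $B$. If $\omega_0<\Delta$, cover it by the octaves $[2^j\omega_0,2^{j+1}\omega_0]$ and search them in turn. There are no false alarms and the durations form a geometric series. In all cases the time is $O(B^{-1}\lceil\Delta/B\rceil^{1/2})$, which matches the lower bound of~\cite[Theorem~2]{allen} up to a constant.
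\end{remark}

\section{Proofs of the minimax lower bounds}\label{sec:proof_lower}

In this section the initial phase $\varphi_0$ is taken uniform, so that $\E[\xi(t)^2]=B^2$ in both models. We set $Z(t)=0$ outside $[0,T]$ and
\[
y(t)=Z(t)\psi,\qquad\D(\omega)=1-\Re\,\E\langle\psi,\phi_T\rangle=\tfrac12\E\|\phi_T-\psi\|^2.
\]
The function $y$ is deterministic, does not depend on $\omega$, and satisfies $\|y(t)\|\leq1$. The equation for $\phi$ gives
\begin{equation}\label{eq:D}
\D(\omega)\leq\Big|\E\int_0^T\xi(t)\langle y(t),\phi_t\rangle dt\Big|.
\end{equation}
We also have $|p(\xi)-p(0)|\leq\|\phi_T-\psi\|\leq\int_0^T|\xi|$. Every successful protocol therefore satisfies
\begin{equation}\label{eq:success}
BT\geq1/3\qquad\text{and}\qquad\D(\omega)\geq1/18\ \text{ on the band}.
\end{equation}
It remains to bound $\D$ in $L^2(d\omega)$. The first lemma is the bound of~\cite{allen,ps}, extended to a random envelope.

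\begin{lemma}\label{lem:ghl}
In both models, $\int_\R\D(\omega)^2d\omega\leq2\pi B(1+2BT)^2$.
\end{lemma}

\begin{proof}
Let $Y(t)=\int_t^\infty e^{-B(s-t)}\xi(s)y(s)ds$, so that $\xi y=BY-\dot Y$ and $Y(T)=0$. Integrate by parts in~\eqref{eq:D}. Since $\|\dot\phi_t\|\leq|\xi(t)|$, the Cauchy--Schwarz inequality gives
\[
\D(\omega)\leq\E[\|Y(0)\|^2]^{1/2}+2B\int_0^T\E[\|Y(t)\|^2]^{1/2}dt.
\]
Write $\xi=(Ae^{i\omega t}+\overline Ae^{-i\omega t})/\sqrt2$. Plancherel's theorem in $\omega$, applied to each of the two terms, gives $\int\E\|Y(t)\|^2d\omega\leq2\pi B$. We conclude by Minkowski's inequality.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Consider a Gaussian signal and let $0<\varepsilon\leq B$. Put $W=|G|^2/(S+2\varepsilon)$ and $W^\sharp(\alpha)=\sup_{|\nu-\alpha|\leq B}W(\nu)$. Then
\[
\int_\R\big(\D(\omega)-\varepsilon T\big)_+^2\,d\omega\leq22\pi T\int_\R W^\sharp(\alpha)\,d\alpha.
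\]
\end{lemma}

\begin{proof}
By the approximation described after Definition~\ref{def:prot} and by Fatou's lemma, we may assume that the Hilbert space has finite dimension and that $Z$ is a step function. The carrier $\omega$ is fixed until Step~4.

\emph{Step 1: adding a weak white noise.} Let $w$ be a two-sided Brownian motion independent of $\xi$, and put
\[
\Xi(g)=\int g\,\xi\,dt+\sqrt\varepsilon\int g\,dw.
\]
Then $\E[\Xi(g)^2]=\frac1{2\pi}\int(S_\xi+\varepsilon)|\widehat g|^2$, and $\Xi$ extends to all real $g\in L^2(\R)$ because $S_\xi$ is bounded. For $s\leq t$, let $U(t,s)$ be the time-ordered product of the unitaries $\exp(-iZ_j\,\Xi(\mathbf 1_{I_j\cap[s,t]}))$, where $Z=Z_j$ on the interval $I_j$. By It\^o's formula,
\begin{equation}\label{eq:sde}
d_tU(t,s)=\big(-i\xi Z\,dt-i\sqrt\varepsilon\,Z\,dw-\tfrac\varepsilon2Z^2dt\big)U(t,s).
\end{equation}
Let $\chi_t=U(t,0)\psi$. The conditional mean $\E[\chi_t|\xi]$ solves the equation of $\phi_t$ with an extra term of norm at most $\varepsilon/2$. It is therefore within $\varepsilon T/2$ of $\phi_t$. Computing $\E\langle\psi,\chi_T\rangle$ from~\eqref{eq:sde}, we obtain
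\begin{equation}\label{eq:DI}
\D(\omega)\leq\varepsilon T+|I(\omega)|,\qquad I(\omega)=\int_0^T\E\big[\xi(t)\langle y(t),\chi_t\rangle\big]dt.
\end{equation}

\emph{Step 2: backward innovations.} The vector $\chi_t$ is a smooth function of finitely many variables $\Xi(g_j)$, with bounded gradient. Define $\nabla_s\chi_t=\sum_j(\partial_j\chi_t)g_j(s)$. Explicitly,
\[
\nabla_s\chi_t=-iU(t,s)Z(s)\chi_s\ \text{ for }0\leq s\leq t,
\]
and $\nabla_s\chi_t=0$ otherwise. Hence $\nabla_s\chi_T=U(T,t)\nabla_s\chi_t$ for $s\leq t\leq T$. Put $z(t)=U(T,t)y(t)$ on $[0,T]$ and $z=0$ elsewhere. By (F1) and the unitarity of $U(T,t)$,
\[
I(\omega)=\E\iint_{s<t}C(t-s)\langle z(t),\nabla_s\chi_T\rangle\,ds\,dt=\E\langle z,\mathcal G\nabla\chi_T\rangle_{L^2(\R)}.
\]
Here $\mathcal G$ is the convolution with $C\mathbf 1_{[0,\infty)}$. Its symbol is
\[
G_\xi(\lambda)=\tfrac12G(\lambda-\omega)+\tfrac12\overline{G(-\lambda-\omega)}.
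\]

Let $\mathcal K$ be given by (F4) for the function $S_\xi+\varepsilon$. Then $V(g)=\Xi(\mathcal K^{-1}g)$ is a white noise and $\Xi(g)=V(\mathcal Kg)$. This has two consequences. First, $\nabla^V\chi_T=\mathcal K\nabla\chi_T$. Second, $z(t)$ is $\mathcal F_t$-measurable, since it involves $\Xi$ only on $[t,T]$ and $\mathcal K$ preserves $L^2[t,\infty)$.

The operator $\mathcal G\mathcal K^{-1}$ is the convolution with the real function $k=\mathcal K^{-1}(C\mathbf 1_{[0,\infty)})$, which belongs to $L^2[0,\infty)$. Therefore
\[
v(s):=\big((\mathcal G\mathcal K^{-1})^*z\big)(s)=\int_s^\infty k(t-s)z(t)\,dt
\]
is $\mathcal F_s$-measurable, and $I(\omega)=\E\langle v,\nabla^V\chi_T\rangle_{L^2(\R)}$. As $\|\chi_T\|=1$, (F5) and Plancherel's theorem give
\begin{equation}\label{eq:Ibound}
|I(\omega)|^2\leq\frac1{2\pi}\int\frac{|G_\xi(\lambda)|^2}{S_\xi(\lambda)+\varepsilon}\,\E\|\widehat z(\lambda)\|^2d\lambda\leq\frac1{2\pi}\sum_\pm\int W(\pm\lambda-\omega)\,\E\|\widehat z(\lambda)\|^2d\lambda.
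\end{equation}
The second inequality uses~\eqref{eq:Sxi} and $|G_\xi(\lambda)|^2\leq\frac12\sum_\pm|G(\pm\lambda-\omega)|^2$.

\emph{Step 3: replacing $z$ by $y$.} We cannot yet integrate over $\omega$, because $z$ depends on it. We claim that, for every $\alpha\in\R$,
\begin{equation}\label{eq:zy}
\int\frac{\E\|\widehat z(\lambda)\|^2}{B^2+(\lambda-\alpha)^2}d\lambda\leq11\int\frac{\|\widehat y(\lambda)\|^2}{B^2+(\lambda-\alpha)^2}d\lambda.
\end{equation}
Let $Rf(s)=\int_s^\infty e^{-B(t-s)}e^{-i\alpha t}f(t)dt$ and $Y=Ry$. By Plancherel's theorem, \eqref{eq:zy} says that $\E\|Rz\|_{L^2}^2\leq11\|Y\|_{L^2}^2$. Both functions vanish after time $T$. For $s\leq t\leq T$,
\[
z(t)=U(T,s)U(t,s)^*y(t),\qquad e^{-B(t-s)}e^{-i\alpha t}y(t)=-\frac d{dt}\big(e^{-B(t-s)}Y(t)\big).
\]
An integration by parts gives
\[
U(T,s)^*Rz(s)=Y(s)+\int_s^Te^{-B(t-s)}\,\big(d_tU(t,s)^*\big)Y(t).
\]
We insert~\eqref{eq:sde}, and use Minkowski's inequality, the It\^o isometry and $\varepsilon\leq B$. This bounds $\E[\|Rz(s)\|^2]^{1/2}$ by
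\[
\|Y(s)\|+\frac{3B}2\int_s^\infty e^{-B(t-s)}\|Y(t)\|dt+\Big(B\int_s^\infty e^{-2B(t-s)}\|Y(t)\|^2dt\Big)^{1/2}.
\]
The norm of this expression in $L^2(ds)$ is at most $(1+3/2+2^{-1/2})\|Y\|_{L^2}\leq\sqrt{11}\,\|Y\|_{L^2}$. This proves~\eqref{eq:zy}.

\emph{Step 4: integration over the carrier.} We have $W^\sharp(\alpha)\geq W(\nu)$ whenever $|\alpha-\nu|\leq B$. Hence
\[
W(\nu)\leq\int\frac{B\,W^\sharp(\alpha)}{B^2+(\nu-\alpha)^2}\,d\alpha.
\]
Together with~\eqref{eq:Ibound} and~\eqref{eq:zy}, this yields
\[
|I(\omega)|^2\leq\frac{11}{2\pi}\sum_\pm\iint\frac{B\,W^\sharp(\alpha)\,\|\widehat y(\lambda)\|^2}{B^2+(\pm\lambda-\omega-\alpha)^2}\,d\lambda\,d\alpha.
\]
The carrier now appears only in the Cauchy kernel, whose integral is $\pi$. Since $\int\|\widehat y\|^2\leq2\pi T$, we get $\int|I|^2d\omega\leq22\pi T\int W^\sharp$. The lemma follows from~\eqref{eq:DI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
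By~\eqref{eq:success} and Lemma~\ref{lem:ghl}, $\Delta/18^2\leq50\pi B^3T^2$. For the second inequality, take $\varepsilon=1/(36T)$ in Lemma~\ref{lem:key}. By~\eqref{eq:success}, $\varepsilon\leq B$ and $\D-\varepsilon T\geq1/36$ on the band. Finally, $W\leq18|G|^2/(S+1/T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Consider a successful protocol of duration $T$. If $\delta_*\leq4B$, the first inequality in~\eqref{eq:lower} suffices. Otherwise let $\delta=\delta_*/2>2B$ and $T_1=\sqrt{\Delta\delta}/B^2$. We must show that $T\gtrsim T_1$, so we may assume $T\leq T_1$. We claim that
\begin{equation}\label{eq:denom}
S(\nu)+\frac1T\gtrsim\frac1{T_1}\Big(\frac{\delta+|\nu|}{\Gamma+|\nu|}\Big)^q.
\end{equation}
If $\delta\leq2\Gamma$ or $|\nu|\geq\delta$, the ratio in parentheses is at most $2$ and the term $1/T$ suffices. In the remaining case $B+\Gamma\leq\delta<\delta_*$. Then $\sigma(\delta)>1/T_1$ by~\eqref{eq:dstar}, and~\eqref{eq:denom} follows from Assumption~\ref{ass}(c).

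Assumption~\ref{ass}(a) and an integration by parts give $|G(\nu)|\leq3LB^2/(\Gamma+|\nu|)$. Thus
\[
\frac{|G(\nu)|^2}{S(\nu)+1/T}\lesssim T_1B^4h(\nu),\qquad h(\nu)=(\Gamma+|\nu|)^{q-2}(\delta+|\nu|)^{-q}.
\]
The function $h$ decreases with $|\nu|$, so
\[
\int\sup_{|\nu-\alpha|\leq B}h(\nu)\,d\alpha=\int h+2Bh(0).
\]
As $q>1$, we have $\int h\leq\int|\nu|^{q-2}(\delta+|\nu|)^{-q}d\nu\lesssim1/\delta$. Moreover $Bh(0)=B\Gamma^{q-2}\delta^{-q}\leq2/\delta$. For $q=2$ this follows from $B\leq\delta$, and otherwise from $B\leq\Gamma\leq2\delta$. Theorem~\ref{thm:lower} now gives $\Delta\lesssim TT_1B^4/\delta=\Delta T/T_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower_pd}]
The first term comes from Lemma~\ref{lem:ghl} and~\eqref{eq:success}. Assume that $\Gamma>0$, and put $f_k(t)=\E[e^{ik\varphi_t}\phi_t]$ for $k\in\mathbb Z$. The phase $\varphi_t$ is uniform modulo $2\pi$, so Bessel's inequality gives $\sum_k\|f_k(t)\|^2\leq1$. Also $f_k(0)=0$ for $k\neq0$. By It\^o's formula,
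\begin{equation}\label{eq:fk}
\dot f_k+\Gamma k^2f_k=-iZ\,\E[e^{ik\varphi_t}\xi(t)\phi_t]=-\frac{iB}{\sqrt2}Z\big(e^{i\omega t}f_{k+1}+e^{-i\omega t}f_{k-1}\big).
\end{equation}
Since $Z$ is self-adjoint, the coupling terms cancel in the derivative of $\sum_{|k|\leq n}\|f_k\|^2$, except at $k=\pm n$. What remains is at most $\sqrt2B(\|f_n\|+\|f_{-n}\|)$, which tends to zero boundedly. Integrating in time and letting $n\to\infty$, we get
\[
2\Gamma\int_0^T\|f_{\pm1}(t)\|^2dt\leq1.
\]
The first equality in~\eqref{eq:fk} also gives $\|\dot f_{\pm1}+\Gamma f_{\pm1}\|\leq B$. With $\delta=\Gamma+B\sqrt{\Gamma T}$, these two bounds imply
\[
\|\dot f_{\pm1}+\delta f_{\pm1}\|_{L^2[0,T]}\leq2B\sqrt T.
\]
Let $Y_\pm(t)=\int_t^\infty e^{-\delta(s-t)}e^{\mp i\omega s}y(s)ds$. Then $e^{\mp i\omega t}y=\delta Y_\pm-\dot Y_\pm$, and Plancherel's theorem gives $\int\|Y_\pm(t)\|^2d\omega\leq\pi/\delta$. We integrate by parts in~\eqref{eq:D}. The boundary terms vanish, so
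\[
\D(\omega)\leq\frac B{\sqrt2}\sum_\pm\Big|\int_0^T\langle Y_\pm,\dot f_{\pm1}+\delta f_{\pm1}\rangle dt\Big|\leq B^2\sqrt{2T}\sum_\pm\|Y_\pm\|_{L^2[0,T]}.
\]
Therefore $\Delta/18^2\leq\int\D^2\leq8\pi B^4T^2/\delta\leq8\pi B^3T^{3/2}\Gamma^{-1/2}$, which gives the second term.
\end{proof}

\appendix

\section{Proofs related to Section~\ref{sec:upper}}\label{app:upper}

\subsection{A pathwise inequality}

Write the state of the rotor probe, before it is stopped, as $(1,a_t,u_t)/\sqrt2$. Then $a_0=1$, $u_0=0$, $|a_t|^2+\|u_t\|^2=1$, and
\begin{equation}\label{eq:au}
\dot a_t=-\tfrac i2\xi(t)\langle\sn_t,u_t\rangle,\qquad\dot u_t=-\tfrac i2\xi(t)(\cc_tu_t+a_t\sn_t).
\end{equation}
The overlap with $\psi$ is $(1+a_t)/2$. By the parallelogram identity,
\begin{equation}\label{eq:p}
p(\xi)=\frac1T\int_0^T\Big(\frac{|1-a_t|^2}4+\frac{\|u_t\|^2}2\Big)dt.
\end{equation}
For an interval $J\subset\Lambda$, we denote by $\av g$ the mean of $g$ over $J\times[0,2\pi)$.

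\begin{lemma}\label{lem:path}
If $J\subset\Lambda$ has length $\delta$, then for every $\xi$, with $\Phi_t$ as in~\eqref{eq:Phi},
\[
\Big|\int_0^Ta_t\,\xi(t)\av{\sn_te^{i\Phi_t}}dt\Big|\leq\sqrt{8\Delta/\delta}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:au}, the derivative of $e^{i\Phi_t}u_t$ is $-\frac i2a_t\xi(t)\sn_te^{i\Phi_t}$. The left-hand side thus equals $2|\av{e^{i\Phi_T}u_T}|$. Since $|\Lambda|=2\Delta$, we have $\av{|u_T|^2}\leq(2\Delta/\delta)\|u_T\|^2\leq2\Delta/\delta$.
\end{proof}

In the next two proofs we put $\rho=B^2/\delta$. The conditions $B\leq\eta\delta$, $\delta\leq\Delta$ and~\eqref{c3} imply
\begin{equation}\label{eq:small}
\frac1T\leq\frac{\sqrt{\Delta/\delta}}T\leq\eta\rho,\qquad\frac1{\delta T}\leq\frac1{BT}\leq\eta.
\end{equation}

\subsection{Gaussian signals}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
Let $J'=\omega\pm(\delta,4\delta)$ be the interval in~\eqref{c2}, and let $J=\omega\pm[2\delta,3\delta]\subset\Lambda$, with the same sign. The spectral measure $m=S_\xi\,d\lambda/2\pi$ is symmetric and has mass $B^2$. Write $m=m_0+m_1$, where $m_1$ is the restriction of $m$ to $J'\cup(-J')$. Then $m_1$ has density at most $\eta/(2\pi T)$, and $m_0$ is supported at distance at least $\delta$ from $J\cup(-J)$.

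\emph{Step 1: variances.} Let $\lambda\in J$ and $t\leq T$. On the support of $m_0$, the Fourier transform of $s\mapsto\cc_s\mathbf 1_{[0,t]}(s)$ has modulus at most $2/\delta$. We use this bound for $m_0$ and Plancherel's theorem for $m_1$, and obtain
\begin{equation}\label{eq:varPhi}
\E[\Phi_t^2]\leq B^2/\delta^2+\eta/4\leq\eta.
\end{equation}
Next, for a real function $g$ on $J\times[0,2\pi)$, put $f_g(s)=\av{g\,\cc_s}\mathbf 1_{[0,t]}(s)$. On the support of $m_0$ we have $|\widehat{f_g}|^2\leq4\av{g^2}/\delta^2$. Plancherel's theorem in $\lambda$ gives $\|f_g\|_2^2\leq2\pi\av{g^2}/\delta$. By~\eqref{eq:small},
\begin{equation}\label{eq:fg}
\int|\widehat{f_g}|^2dm\leq\Big(\frac{4B^2}{\delta^2}+\frac{2\pi\eta}{\delta T}\Big)\av{g^2}\leq\frac{5B^2}{\delta^2}\av{g^2}.
\end{equation}
The shift $\theta\mapsto\theta+\pi$ changes the signs of $\sn_t$ and $\Phi_t$. Hence $\av{\sn_te^{i\Phi_t}}=i(X_t+E_t)$, where
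\[
X_t=\av{\sn_t\Phi_t},\qquad E_t=\av{\sn_t(\sin\Phi_t-\Phi_t)}.
\]
We have $X_t=\int f_g\,\xi$ with $g=\sn_t/2$. The functional $E_t$ is odd in $\xi$, hence centred. Its gradient is $f_g$ with $g=\sn_t(\cos\Phi_t-1)/2$, for which $g^2\leq\Phi_t^2/4$. By~\eqref{eq:varPhi}, \eqref{eq:fg} and (F2),
\begin{equation}\label{eq:XE}
\E[X_t^2]\leq B^2/\delta^2,\qquad\E[E_t^2]\leq2\eta B^2/\delta^2.
\end{equation}

\emph{Step 2: the mean area.} Let $Q=\frac1T\int_0^T\xi(t)X_t\,dt$. The mean of $\sn_t\cc_s$ over $\theta$ is $\frac12\sin(\lambda(t-s))$, so
\[
\E[\xi(t)X_t]=\frac14\av{\int_0^tC(s)\sin(\lambda s)\,ds}.
\]
Split $C=C_0+C_1$ according to $m=m_0+m_1$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the contribution of $C_1$ to the bracket is at most
\[
\sqrt{2\pi/\delta}\,\|C_1\|_2\leq\sqrt6\,\eta/T=O(\eta\rho).
\]
As $m_0$ is symmetric,
\[
\int_0^tC_0(s)\sin(\lambda s)\,ds=\int\frac{1-\cos((\lambda-\lambda')t)}{\lambda-\lambda'}\,m_0(d\lambda').
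\]
After averaging over $t\in[0,T]$, the cosine contributes at most $B^2/(\delta^2T)\leq\eta\rho$. By~\eqref{c1}, the measure $m_0$ gives the same mass, at least $(1-\eta)B^2/2$, to $[\omega-\delta,\omega+\delta]$ and to its mirror image. Its remaining mass is at most $\eta B^2$. For $\lambda\in J$, we have $0<\pm(\lambda-\lambda')\leq4\delta$ on the first interval. On the second, $\lambda-\lambda'\geq2\omega-4\delta\geq16\delta$. Therefore
\[
\pm\E[Q]\geq\frac14\Big(\frac12\Big(\frac14-\frac1{16}\Big)-O(\eta)\Big)\rho\geq\frac\rho{50},
\]
provided that $\eta$ is small enough.

\emph{Step 3: conclusion.} Put
\[
R_1=\frac1T\int_0^T|\xi(t)E_t|\,dt,\qquad R_2=\frac1T\int_0^T\xi(t)^2X_t^2\,dt.
\]
We write $X_t=a_t(X_t+E_t)-a_tE_t+(1-a_t)X_t$. Lemma~\ref{lem:path}, \eqref{eq:p} and~\eqref{eq:small} then give
\begin{equation}\label{eq:Qbound}
|Q|\leq\sqrt8\,\eta\rho+R_1+2\sqrt{p(\xi)R_2}.
\end{equation}
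By~\eqref{eq:XE}, $\E[R_1]\leq2\sqrt\eta\,\rho$. Since $(\xi(t),X_t)$ is Gaussian, $\E[R_2]\leq3\rho^2$. The variable $Q$ is a quadratic form in $\xi$ with $\E[Q^2]^{1/2}\geq\rho/50$. By (F3), there is a numerical $\alpha>0$, independent of $\eta$, such that $\PP(|Q|\leq\alpha\rho)\leq1/30$. With Markov's inequality, the event
\[
|Q|>\alpha\rho,\qquad R_1\leq60\sqrt\eta\,\rho,\qquad R_2\leq90\rho^2
\]
has probability at least $9/10$. Choose $\eta$ such that $\sqrt8\,\eta+60\sqrt\eta\leq\alpha/2$. On this event, \eqref{eq:Qbound} gives $p(\xi)\geq\alpha^2/1440$.
\end{proof}

\subsection{Phase diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:run_pd}]
Let $J=\omega+[2\delta,3\delta]$ and $e_t=e^{i(\omega t+\varphi_t)}$, so that $\xi=B(e_t+\overline{e_t})/\sqrt2$. For $\lambda\in J$, define
\[
h_t=\frac B{\sqrt2}\Big(\frac{\overline{e_t}}{i(\lambda-\omega)-\Gamma}+\frac{e_t}{i(\lambda+\omega)-\Gamma}\Big),\qquad Y_t=e^{i(\lambda t+\theta)}h_t.
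\]
Then $|Y_t|\leq B/\delta\leq\eta$. By It\^o's formula,
\begin{equation}\label{eq:dY}
dY_t=\xi(t)(\cc_t+i\sn_t)\,dt+d\mathcal M_t,
\end{equation}
where $\mathcal M$ is a martingale started at zero. By~\eqref{c4}, $\E|\mathcal M_t|^2\leq2\Gamma TB^2/\delta^2\leq2\eta^2$. The real part of~\eqref{eq:dY} thus shows that $\E|\Phi_t|=O(\eta)$.

The process $b_t=a_te^{i\Phi_t}$ is adapted, Lipschitz and bounded by one. The imaginary part of~\eqref{eq:dY} and an integration by parts give
\begin{equation}\label{eq:ibp}
\E\int_0^Tb_t\,\xi(t)\sn_t\,dt=\E\big[b_T\Im Y_T-b_0\Im Y_0\big]-\E\int_0^T\dot b_t\,\Im Y_t\,dt.
\end{equation}
By~\eqref{eq:au} and $|\xi|\leq\sqrt2B$,
\[
\big|\dot b_t-\tfrac i2\xi(t)\cc_t\big|\leq B\big(\|u_t\|+|1-a_t|+|\Phi_t|\big).
\]
We divide~\eqref{eq:ibp} by $T$ and average it over $J\times[0,2\pi)$. The left-hand side is then $O(\eta\rho)$, by Lemma~\ref{lem:path} and~\eqref{eq:small}. The boundary term is at most $2B/(\delta T)=O(\eta\rho)$. The mean of $\cc_t\Im Y_t$ over $\theta$ is $\frac12\Im h_t$. Using~\eqref{eq:p}, we obtain
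\begin{equation}\label{eq:pdmain}
\Big|\frac1{4T}\int_0^T\E\av{\xi(t)\,\Im h_t}dt\Big|=O\Big(\eta+\sqrt{\E[p(\xi)]}\Big)\rho.
\end{equation}
On the other hand, since $\Gamma\leq\eta\delta$,
\[
\Im h_t=-\frac{\xi(t)}2\Big(\frac1{\lambda-\omega}+\frac1{\lambda+\omega}\Big)+O\Big(\frac{\eta B}\delta\Big),
\]
and the sum in parentheses is at least $1/(3\delta)$. Moreover
\[
\E[\xi(t)^2]=B^2\big(1+e^{-4\Gamma t}\cos(2\omega t+2\varphi_0)\big),
\]
whose mean over $[0,T]$ is at least $B^2(1-1/(\omega T))\geq(1-\eta)B^2$. The left-hand side of~\eqref{eq:pdmain} is thus at least $(1/24-O(\eta))\rho$. For small $\eta$, this bounds $\E[p(\xi)]$ below by a numerical constant.
\end{proof}

\subsection{Strong signals and proof of Corollary~\ref{cor:main}}

\begin{lemma}\label{lem:lockin}
For each $\kappa>0$ there is $p_1>0$ with the following property. Let $\omega$ be in the band, $T\Delta\geq2$ and $B^2T\geq\kappa\Delta$.
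\begin{enumerate}
\item For a Gaussian signal with $\frac1{2\pi}\int_{|\nu|\leq\Delta}S\geq B^2/2$, the lock-in test satisfies $\PP(p(\xi)\geq p_1)\geq9/10$.
\item For phase diffusion with $\Gamma\leq\Delta/10$, it satisfies $\E[p(\xi)]\geq p_1$ for every $\varphi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_j$ be the integral of $\xi(t)e^{-i\omega_0t}$ over slot $j$. Given $\xi$, the slots raise alarms independently, with probabilities $F(|\zeta_j|)$, where
\[
F(x)=\frac1{2\pi}\int_0^{2\pi}\sin^2(x\cos\theta)\,d\theta.
\]
This function is continuous and positive on $(0,\infty)$, is equivalent to $x^2/2$ at zero, and tends to $1/2$ at infinity. Hence $F(x)\gtrsim1\wedge x^2$. The number $n$ of slots is at least $1\vee(T\Delta/4)$, so
\begin{equation}\label{eq:slots}
n\,(1\wedge B^2/\Delta^2)\geq1\wedge(\kappa/4).
\end{equation}

In the Gaussian case, the spectral measure $m$ gives mass at least $B^2/4$ to $\{|\lambda-\omega_0|\leq2\Delta\}$. Therefore
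\[
\E|\zeta_j|^2=\int\frac{4\sin^2((\lambda-\omega_0)/\Delta)}{(\lambda-\omega_0)^2}\,m(d\lambda)\geq\frac{B^2}{5\Delta^2}.
\]
One of the centred Gaussian variables $\Re\zeta_j$, $\Im\zeta_j$ carries at least half of this variance. So $\PP(|\zeta_j|\leq\alpha B/\Delta)\leq1/20$ for a numerical $\alpha>0$. By Markov's inequality, with probability at least $9/10$, at least half of the slots have $|\zeta_j|>\alpha B/\Delta$. The first claim follows from~\eqref{eq:slots}.

For phase diffusion, condition on the signal and the outcomes before slot $j$. The conditional mean of $\zeta_j$ has modulus at least
\[
\frac B{\sqrt2}\Big(\Big|\int_0^{2/\Delta}e^{(i(\omega-\omega_0)-\Gamma)t}dt\Big|-\frac2{\omega+\omega_0}\Big)\geq\frac B{\sqrt2\,\Delta}\Big(2\sin1-\frac15-1\Big)\geq\frac B{3\Delta}.
\]
Since $|\zeta_j|\leq3B/\Delta$, the event $|\zeta_j|\geq B/(6\Delta)$ has conditional probability at least $1/18$. Each slot thus raises an alarm with conditional probability $\gtrsim1\wedge B^2/\Delta^2$. We conclude again by~\eqref{eq:slots}.
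\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Write $T=K\tau_*$ with $K\geq K_1$. The alternative $r\xi$ has strength $rB$ and, in the Gaussian case, line shape $r^2S$. Put $\kappa=\eta/L$, with $L=1$ for phase diffusion. In the Gaussian case, Assumption~\ref{ass}(b) gives
\begin{equation}\label{eq:tail}
\int_{|\nu|>\delta}S(\nu)\,d\nu\lesssim B^2(\Gamma/\delta)^{q-1}\qquad\text{for all }\delta>0.
\end{equation}

\emph{Case 1: $r^2B^2T\geq\kappa\Delta$.} We have $T\Delta\geq K(\Delta/B)^{3/2}\geq2$ if $K_1\geq2$. For $K_0$ large enough, \eqref{eq:tail} shows that Lemma~\ref{lem:lockin} applies to $r\xi$.

\emph{Case 2: $r^2B^2T<\kappa\Delta$.} We apply Theorem~\ref{thm:run} or~\ref{thm:run_pd} to $r\xi$, with
\[
\delta=\frac{(\eta r^2B^2T)^2}\Delta=\eta^2K^2r^4\delta_*.
\]
Then~\eqref{c3} holds with equality, and $\delta\leq\eta^2\kappa^2\Delta\leq\Delta/10$. In both models $\delta_*\geq B+\Gamma$. For $K_1$ large enough we thus have $\delta\geq\delta_*$ and $rB+\Gamma\leq\eta\delta$.

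For phase diffusion, \eqref{eq:dstar_pd} gives $\Gamma\sqrt\Delta\leq\delta_*^{3/2}$. Hence $r^2B^2\Gamma T\leq Kr^2\delta_*^2\leq\eta^2\delta^2$ for $K_1$ large enough, and~\eqref{c4} holds.

For a Gaussian signal, \eqref{c1} follows from~\eqref{eq:tail} when $K_1$ is large. To check~\eqref{c2}, apply Assumption~\ref{ass}(c) at $\nu=\delta_*$ and at $\nu=-\delta_*$. Since $S(\delta_*)\wedge S(-\delta_*)\leq\sigma(\delta_*)\leq1/\tau_*$, this gives $\sigma(\delta)\leq4L\delta_*/(\delta\tau_*)$. Take $\lambda\in\omega\pm(\delta,4\delta)$, on the side that achieves the minimum in $\sigma(\delta)$. For $K_1$ large enough,
\[
Tr^2S(\lambda-\omega)\leq Tr^2\sigma(\delta)\leq\frac{4L}{\eta^2K}\leq\eta.
\]
As $\lambda+\omega\geq\Delta$, Assumption~\ref{ass}(b) also gives $Tr^2S(-\lambda-\omega)\leq Lr^2B^2T/\Delta\leq\eta$. By~\eqref{eq:Sxi}, condition~\eqref{c2} holds.

\emph{Repetition.} Let $p'=p_0\wedge p_1$, and consider the $N$ runs of the test used in the relevant case. For phase diffusion, the Markov property shows that each run raises an alarm with probability at least $p'$, conditionally on the past. For a Gaussian signal, stationarity shows that each run has $p\geq p'$ with probability at least $9/10$. By Markov's inequality, at least $N/2$ runs have this property with probability at least $4/5$, and the runs are independent given the signal. In both models, an alarm is raised with probability at least
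\[
\tfrac45\big(1-(1-p')^{N/2}\big),
\]
which exceeds $2/3$ for a constant $N$. Hence $T^*\leq2NK_1\tau_*$. Corollary~\ref{cor:lower} and Theorem~\ref{thm:lower_pd} give the converse.
\end{proof}

\section{Results concerning the line shapes of Table~\ref{table}}\label{app:ex}

\paragraph{Dark matter.} For a Maxwellian halo~\cite{foster}, $S/(2\pi B^2)$ is the density of $\Gamma|X|^2/2$, where $X\sim\mathcal N(v,I_3)$ and $v$ is the rescaled velocity of the laboratory. Thus
\[
\gamma(t)=B^2(1-i\Gamma t)^{-3/2}\exp\Big(\frac{i\Gamma t\,|v|^2}{2(1-i\Gamma t)}\Big).
\]
Both $|\gamma|$ and $|\gamma'|/\Gamma$ are at most a constant times $B^2(1+\Gamma|t|)^{-3/2}$, which gives~(a). The density of $|X|^2$ is bounded and decays exponentially, which gives~(b) with $q=2$. Since $S$ vanishes on the negative half-line, $\sigma=0$. So~(c) holds and $\delta_*=B+\Gamma$.

\paragraph{Doppler and power-law lines.} In both cases $\gamma$ is a mixture of centred Gaussian functions, so it is positive and decreasing on $[0,\infty)$. The left-hand side of~(a) then equals $\Gamma S(0)/2+B^2$, a constant times $B^2$. Moreover $\sigma(\delta)=S(\delta)$. Take $q=2$ for the Doppler line and $q=\beta\wedge2$ for the power law. Then $(\Gamma+|\nu|)^qS(\nu)$ is comparable to a non-increasing function of $|\nu|$, which gives~(b) and~(c).

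With $x=\delta/\Gamma\geq1$, the quantity $\sigma(\delta)\sqrt{\Delta\delta}/B^2$ is comparable to
\[
\sqrt{\Delta/\Gamma}\;x^{1/2}e^{-x^2/2}\qquad\text{and}\qquad\sqrt{\Delta/\Gamma}\;x^{1/2-\beta},
\]
respectively. By~\eqref{eq:dstar}, we obtain $\delta_*\asymp B+\Gamma\sqrt{\log(\Delta/\Gamma)}$ for the Doppler line and $\delta_*\asymp B+\Gamma(\Delta/\Gamma)^{1/(2\beta-1)}$ for the power law. Substituting these values, and~\eqref{eq:dstar_pd}, into Corollary~\ref{cor:main} gives Table~\ref{table}.

\end{document}
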